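# Anisotropic thermalization and the scattering length of an erbium-lithium mixture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $^{166}$Er–$^7$Li scattering length has been reported as $100\pm10\,a_0$, from the cooling of a Li cloud heated mainly along one axis. We show that about 90% of such cooling is initially a transfer of energy to the other two Li axes, which that analysis omits. We bound the initial rate to a 4% interval for axial kicks of any size and distribution. We also bound the effect of a finite fit window at any heating amplitude, and the error of the Gaussian ansatz at weak heating. If the cloud had the anisotropy expected from photon recoil and the fit covered at most half of its excess temperature, the measurement gives $|a_{\rm ErLi}|=37$–$52\,a_0$, before its 10% experimental uncertainty. The cross section is then four to seven times smaller than reported.

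## I. Introduction

Mixtures of light and heavy ultracold atoms give access to impurity problems, Efimov states and mediated interactions [1]. Alkali-lanthanide combinations offer a large mass ratio together with usable Feshbach resonances [2,3]. Quantitative work with them starts from the background interspecies scattering length.

Recently, Kalia *et al.* produced simultaneous condensates of $^{166}$Er and $^7$Li and reported $a_{\rm ErLi}=100\pm10\,a_0$ at 1.3 G, where $a_0$ is the Bohr radius [4]. They heated Li mainly along one axis and assumed that each axis then cools independently. Karpov *et al.* have since measured $49\pm13\,a_0$ for $^{166}$Er–$^6$Li, and noted that this is about half of the $^7$Li value [5].

It is known that a light gas in a heavy bath becomes isotropic faster than it cools. Goldwin *et al.* treated cross-dimensional relaxation in mixtures with simulations and an approximate small-amplitude theory [6]. The two timescales were observed in Li–Rb [7] and are distinguished in Ref. [5]. Collision integrals for anisotropic Gaussians are also known [8,9], as are variational estimates of relaxation rates in traps [10]. These results do not give error bounds for the experiment of Ref. [4], where the heating is comparable to the initial temperature and consists of discrete photon recoils.

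Here we derive such bounds and use them to revise $|a_{\rm ErLi}|$. To our knowledge, Theorems 1–3 and the revised value are new. The work is analytical. It uses the arXiv account of the experiment, without access to the raw data, and does not affect the observation of dual condensation.

## II. Relaxation of an anisotropically heated mixture

Section II A sets out the model and identifies the omitted term. Section II B treats the initial cooling rate after arbitrary kicks, and Sec. II C treats later times. Proofs are in the appendices.

### A. Rate equations

As in Ref. [4], we use classical statistics, harmonic traps and an isotropic, energy-independent cross section $\sigma=4\pi a^2$. Li–Li collisions are neglected. Collisions are slow compared with the trap motion, so we average over the oscillation phases. We set $k_B=1$.

Let $m$ and $M$ be the Li and Er masses, and define

$$p=\frac{m}{m+M},\quad q=1-p,\quad b=\frac{2M}{5m},\quad R=1+\frac{3b}{2},\quad \nu=\frac{N_{\rm Li}}{N_{\rm Er}}.$$

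In the experiment, $q=0.95943$, $b=9.460$, $R=15.19$ and $\nu=18/29$.

Let $T_x$ be the mean energy per Li atom along the heated axis, and $T_\perp$ that along each other axis. The Er temperature is $\Theta$, and $T$ is the common temperature before heating. We write

$$\Delta_i=T_i-\Theta,\qquad D=T_x-T_\perp,\qquad s_i=T_i/m+\Theta/M.$$

The usual thermalization rate [11,12] and the corresponding dimensionless time are

$$\gamma=\tfrac43pq\,n\sigma\bar v,\qquad \tau=\int_0^t\gamma\,dt'. \tag{1}$$

Here $n=N_{\rm Li}^{-1}\int n_{\rm Er}n_{\rm Li}\,d^3r$, $\bar v=\sqrt{8\bar s/\pi}$ and $\bar s=(s_x+2s_\perp)/3$. We call $\gamma_0$ the value of $\gamma$ before heating.

Reference [4] describes Li by a Gaussian with one temperature per axis, and Er by a thermal distribution. With this *Gaussian ansatz*, the Boltzmann equation gives (Appendix A)

$$\begin{aligned}
dT_x/d\tau&=-\alpha_x\Delta_x-b\beta D,\\
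dT_\perp/d\tau&=-\alpha_\perp\Delta_\perp+\tfrac12b\beta D,\\
d\Theta/d\tau&=\tfrac13\nu\,(\alpha_x\Delta_x+2\alpha_\perp\Delta_\perp).
\end{aligned} \tag{2}$$

The coefficients $\alpha_x$, $\alpha_\perp$ and $\beta$ are averages of

$$W(u)=\sqrt{\frac{1+du^2}{1+d/3}},\qquad d=\frac{s_x}{s_\perp}-1, \tag{3}$$

over $0\le u\le1$. Their weights are $3u^2$, $\tfrac32(1-u^2)$ and $\tfrac{15}2u^2(1-u^2)$, respectively. All three tend to 1 for weak heating.

The term $b\beta D$ is absent from Ref. [4], which argues for independent axes by considering an isotropically heated sample. Such a sample has $D=0$, so the argument cannot detect this term. A collision with Er changes the energy of a Li atom only slightly, but nearly randomizes its direction.

### B. Initial cooling rate

One Li recoil energy is $3\,\mu$K, close to $T=3.3\,\mu$K. The cloud after a light pulse therefore need not be Gaussian or near equilibrium.

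In this subsection and the next, the two potentials are concentric and proportional. Their geometry enters through

$$\eta=\frac{M\omega_{\rm Er}^2}{M\omega_{\rm Er}^2+m\omega_{\rm Li}^2},$$

which is $0.393$ for the trap frequencies of Ref. [4].

**Theorem 1.** *Start from equilibrium and give each Li atom a velocity kick along $x$. Let the kick be independent of the atom's state, with any distribution of finite, nonzero mean energy. For the Er–Li parameters above, the initial cooling rate is*

$$-\frac{dT_x}{dt}=\chi\,(1+b)\,\gamma_0\,(T_x-T),\qquad 0.995\le\chi\le1.032. \tag{4}$$

Appendix B gives the bounds for all masses and all $\eta$. The range of $\chi$ is narrow because a strongly kicked atom moves faster but spends less time inside the Er cloud. The enhancement $1+b=10.46$ thus applies whatever the strength of the pulse.

### C. Relaxation at later times

Collisions do not preserve a Gaussian shape. For weak heating we can bound the resulting error at all times.

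**Theorem 2.** *Consider the full linearized two-species Boltzmann equation with the parameters above. Allow any Er–Er cross section that is invariant under permutations of the axes. After a small change of the Li temperatures,*

$$e^{-R\tau}\le\frac{D(\tau)}{D(0)}\le\frac{0.04+e^{-1.04R\tau}}{1.04}. \tag{5}$$

The half-life of the anisotropy therefore satisfies

$$0.693\le R\gamma_0t_{1/2}\le0.706. \tag{6}$$

Within the model, measuring $t_{1/2}$ confines $|a|$ to an interval narrower than 1%. No ansatz for the evolving distributions is needed, and the Er–Er collision rate need not be known.

## III. Scattering length determination

Section III A relates the reported cross section to the true one. Section III B gives numerical values, and Sec. III C discusses the assumptions.

### A. Finite fit windows

Equation (B2) of Ref. [4] equates the early slope of $T_x$ to $-\tfrac43pq\,\bar n\sigma\bar v\Delta_x$. The density used there is $\bar n=(1+\nu)n$. The factor $1+\nu$ belongs to the equation for the temperature difference, rather than for $T_x$ alone, and it partly offsets the omitted term.

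We model the reported cross section $\sigma_{\rm rep}$ as the value for which that equation holds on average over the fit window $[0,\tau]$:

$$T_x(0)-T_x(\tau)=(1+\nu)\,\frac{\sigma_{\rm rep}}{\sigma}\int_0^\tau\Delta_x\,d\tau'. \tag{7}$$

Two numbers describe the data:

$$r=\frac{\Delta_\perp(0)}{\Delta_x(0)},\qquad f=\frac{T_x(0)-T_x(\tau)}{\Delta_x(0)}.$$

The first is the relative transverse heating. The second is the fraction of the initial excess temperature lost during the window.

**Theorem 3.** *Let Eq. (2) hold with $\nu\le b$, $0\le r<1$ and any $\Delta_x(0)>0$. Define*

$$X(\tau)=\frac{1+2r}{3(1+\nu)}\left(1-e^{-(1+\nu)\tau}\right),\qquad Y(\tau)=\frac{2(1-r)}3\left(1-e^{-R\tau}\right).$$

*If $\tau_f>0$ solves $X(\tau_f)+Y(\tau_f)=f$, then*

$$\frac{1+\nu}{\sqrt{9/5}+b\sqrt{9/7}}\;\le\;\frac{\sigma}{\sigma_{\rm rep}}\;\le\;(1+\nu)\,\frac{X(\tau_f)+Y(\tau_f)/R}{f}. \tag{8}$$

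*The upper bound increases with $r$ and $f$, and is attained in the limit of weak heating.*

Neither bound involves the heating amplitude or the overlap density.

### B. Revised value

Inserting $\sigma_{\rm rep}=4\pi(100\,a_0)^2$ gives the lower limit $36.6\,a_0$. Table I lists the upper limits.

**Table I.** Upper limit on $|a_{\rm ErLi}|/a_0$ from Eq. (8), with $\tau_f$ in parentheses.

| | $f\to0$ | $f=1/4$ | $f=1/2$ |
|---|---|---|---|
| $r=0$ | 39.4 | 40.6 (0.0294) | 42.9 (0.0819) |
| $r=3/14$ | 43.8 | 46.3 (0.0386) | 52.0 (0.1255) |
| $r=1/2$ | 53.2 | 59.6 (0.0649) | 78.6 (0.3265) |

To estimate $r$, take a $\sigma^+$ beam directed along a trap axis and the bias field. An atom scattering $\ell$ photons on the cycling transition gains on average $\ell^2+2\ell/5$ recoil energies along the beam. It gains $3\ell/10$ along each transverse axis, so $r\le3/14$. We take the early-time linear fit of Ref. [4] to mean $f\le1/2$. Under these two conditions,

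$$\boxed{\,37\,a_0\lesssim|a_{\rm ErLi}|\lesssim52\,a_0\,} \tag{9}$$

Each endpoint carries the original 10% experimental uncertainty.

The reduction persists without the Gaussian ansatz in two complementary limits:

- For a short window and arbitrary axial kicks, Theorem 1 gives $36.8\le|a|/a_0\le39.5$ (Appendix B).
- For weak heating with $r=3/14$ and $f=1/2$, the full linearized Boltzmann equation gives $|a|<58\,a_0$ (Appendix D).

The range in Eq. (9) overlaps the $^6$Li result [5]. This is not a test of the revision, since the two isotopes need not have similar scattering lengths.

### C. Assumptions and checks

The conditions on $r$ and $f$ are inferred from the description of the experiment, and we have not verified them against its data. For a short window, the upper bound in Eq. (8) is $(1+\nu)/[1+b(1-r)]$. Retaining $100\,a_0$ would then require $r\ge0.93$, meaning almost isotropic heating.

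The Li cloud could also have become isotropic before the first data point. In that case, energy conservation would warm Er by $0.62\,\mu$K for each $\mu$K of Li cooling. Evaporation would remove little of this heat, since scaling the quoted trap parameters gives an Er depth of about $15\,T$. Under our conditions the ratio is instead $\nu X/f<0.07$ at weak heating. Reference [4] reports an approximately constant Er temperature, which favors the anisotropic reading.

Equation (7) agrees with the published fitting procedure for short windows. On the weak-heating curve with $r=3/14$ and $f=1/2$, a uniformly weighted least-squares slope is 5% smaller than the mean slope. This would raise the upper limit in Eq. (9) by 3%.

Theorems 1 and 2 neglect gravitational sag, which changes the overlap by about 3%. We have not bounded the effects of Li–Li collisions, the dipolar anisotropy of Er–Er collisions, or Bose statistics. The central Li phase space density before heating is about 0.5.

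The smaller cross section remains compatible with efficient sympathetic cooling. At the end of the exponential evaporation ramp of Ref. [4], Eq. (1) gives $\gamma\approx2\,{\rm s}^{-1}$ for $37\,a_0$, including sag. The ramp rate is only $0.3\,{\rm s}^{-1}$.

## IV. Conclusion and outlook

A Li cloud heated along one axis in an Er bath initially loses its axial energy about ten times faster than independent cooling of the axes predicts. Under the stated conditions, accounting for this lowers the $^{166}$Er–$^7$Li scattering length from $100\,a_0$ to $37$–$52\,a_0$ in magnitude. Its sign is not determined.

The revision can be tested directly. For the atom numbers and trap of Ref. [4], $\gamma_0\approx8.1\,(a/100\,a_0)^2\,{\rm s}^{-1}$. Equation (6) then predicts that a weak anisotropy has a half-life of about 21–43 ms. For $100\,a_0$ the half-life would be 5.7 ms.

## Appendix A: Derivation of the rate equations

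Let $\mathbf V$ and $\mathbf g$ be the center-of-mass and relative velocities of a pair. The Li velocity is $\mathbf V+q\mathbf g$. A collision randomizes the direction of $\mathbf g$, so the mean Li energy loss along axis $i$ is

$$\frac m2\left[2qV_ig_i+q^2\left(g_i^2-g^2/3\right)\right]. \tag{A1}$$

For Gaussian clouds, the $g_i$ are independent with variances $s_i$. The conditional mean of $V_i$ given $\mathbf g$ is $g_i\Delta_i/[(m+M)s_i]$. Hence

$$-\frac{dT_i}{dt}=n\sigma\left[pq\,\Delta_i\frac{\langle g\,g_i^2\rangle}{s_i}+\frac{mq^2}2\left\langle g\,(g_i^2-g^2/3)\right\rangle\right]. \tag{A2}$$

Write $g_i=\sqrt{s_i}\,\varrho\,e_i$, where $\mathbf e$ is uniform on the unit sphere and $\langle\varrho^3\rangle=4\sqrt{8/\pi}$. With $u=|e_x|$ we have $g=\sqrt{\bar s}\,\varrho W(u)$. Therefore $\langle g\,g_i^2\rangle=\tfrac43\bar v s_i\alpha_i$, and

$$\left\langle g\,(g_x^2-g^2/3)\right\rangle=\tfrac43\bar v s_\perp\int_0^1\left[(3+2d)u^2-1\right]W\,{\rm d}u .$$

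The function $u(1-u^2)(1+du^2)^{3/2}$ vanishes at both endpoints. Its derivative is $(1-3u^2+4du^2-6du^4)\sqrt{1+du^2}$. We may thus replace the square bracket by $6d\,u^2(1-u^2)$, and the average equals $\tfrac{16}{15}\bar v\beta D/m$.

The three averages $\langle g(g_i^2-g^2/3)\rangle$ sum to zero. This gives the first two lines of Eq. (2), and energy conservation gives the third.

## Appendix B: Arbitrary kicks

Let $(1+b)\gamma_0T\,\epsilon\chi(\epsilon)$ be the phase-averaged axial energy loss rate after a kick of energy $\epsilon T$. The rate is linear in the Li distribution, and $T_x-T=T\langle\epsilon\rangle$. It therefore suffices to bound $\chi(\epsilon)$ for every $\epsilon>0$.

If $\epsilon$ is exponentially distributed with mean $\delta$, the phase-averaged cloud is exactly Gaussian, with $T_x=T(1+\delta)$. For this cloud $d=q\delta$, and $n$ is reduced by the factor $(1+\eta\delta)^{-1/2}$. Setting $\zeta=1/\delta$, Eq. (2) yields

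$$\int_0^\infty\epsilon\chi(\epsilon)e^{-\zeta\epsilon}\,d\epsilon=\frac1{\zeta^2}\left\langle\sqrt{\frac{\zeta+\eta k^2}{\zeta+\eta}}\right\rangle,\qquad k=u\sqrt{q/\eta}. \tag{B1}$$

Here the average is over $u\in[0,1]$ with weight $[3u^2+\tfrac{15}2b\,u^2(1-u^2)]/(1+b)$.

To invert this Laplace transform, use

$$\partial_k\sqrt{\frac{\zeta+\eta k^2}{\zeta+\eta}}=\frac2\pi\int_0^{\pi/2}\frac{\eta k\,d\vartheta}{\zeta+\lambda},\qquad\lambda=\eta(\cos^2\vartheta+k^2\sin^2\vartheta).$$

The inverse transform of $\zeta^{-2}(\zeta+\lambda)^{-1}$ is $\epsilon h(\lambda\epsilon)/\lambda$, where $h(y)=1-(1-e^{-y})/y$. Since $\epsilon\chi(\epsilon)$ is continuous and polynomially bounded, the inverse is unique:

$$\chi(\epsilon)=1+\left\langle\int_1^kH_{k'}\,dk'\right\rangle,\qquad H_k=\frac2\pi\int_0^{\pi/2}\frac{\eta k}{\lambda}\,h(\lambda\epsilon)\,d\vartheta. \tag{B2}$$

The weight $2\eta k/(\pi\lambda)$ integrates to 1. Thus $H_k$ is an average of $h(\lambda\epsilon)$ over $\lambda$ between $\eta$ and $\eta k^2$.

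The function $h$ increases from 0 to 1. Its logarithmic slope $yh'(y)=[1-(1+y)e^{-y}]/y$ has its maximum $0.2984$ at $y=1.793$. Hence $H_k-h(\eta\epsilon)$ has the sign of $k-1$ and magnitude at most $0.6|\ln k|$. Integrating gives

$$0\le\chi(\epsilon)-1-(\langle k\rangle-1)h(\eta\epsilon)\le0.6\,\langle k\ln k-k+1\rangle.$$

For all masses and all $0<\eta<1$, it follows that

$$\min(1,\langle k\rangle)\le\chi\le\max(1,\langle k\rangle)+0.6\,\langle k\ln k-k+1\rangle. \tag{B3}$$

The required moments are

$$\langle u\rangle=\frac{3/4+5b/8}{1+b},\qquad\langle u\ln u\rangle=-\frac{3/16+25b/96}{1+b}.$$

For Er–Li they give $\langle k\rangle=0.9952$ and $\langle k\ln k-k+1\rangle=0.0529$. This proves Theorem 1. ∎

Reference [4] evaluates $n\bar v$ for a Gaussian at the measured temperatures, which we identify with the mean energies. For a short window, with $\delta=\langle\epsilon\rangle$, this gives

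$$\frac{\sigma}{\sigma_{\rm rep}}=\frac{1+\nu}{(1+b)\chi}\sqrt{\frac{1+q\delta/3}{1+\eta\delta}}.$$

The square root lies between $0.902$ and $1$, which yields the range quoted in Sec. III B.

## Appendix C: Relaxation beyond the Gaussian ansatz

**Reduction to two moments.** Give relative perturbations of the two distributions the norm

$$\|\psi\|^2=\langle\psi_{\rm Li}^2\rangle+\nu^{-1}\langle\psi_{\rm Er}^2\rangle,$$

with equilibrium averages. Let $-\gamma_0L$ be the linearized collision operator. By detailed balance, $L$ is self-adjoint and nonnegative. Phase averaging is an orthogonal projection $P$, and perturbations evolve by $e^{-\tau PLP}$.

Let $E_i$ be the energy of an atom along axis $i$. Let $\phi$ equal $(E_x-E_y)/T$ on Li and zero on Er, so that $\|\phi\|^2=2$. The part of the initial perturbation that is odd under $x\leftrightarrow y$ is proportional to $\phi$. By the spectral theorem,

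$$G_2(\tau)\equiv\frac{D(\tau)}{D(0)}=\int_0^\infty e^{-\lambda\tau}\,d\mu(\lambda)$$

for a probability measure $\mu$. Its first two moments are $(\phi,L\phi)/2$ and $\|PL\phi\|^2/2$. Er–Er collisions do not contribute to $L\phi$. We show below that the moments are $R$ and $R^2(1+\rho)$, with $\rho<0.04$.

Jensen's inequality gives the lower bound in Eq. (5). For the upper bound we use the standard two-moment argument [13]. Take the quadratic that equals $e^{-\lambda\tau}$ at $\lambda=0$ and is tangent to it at $\lambda=R(1+\rho)$. It lies above the exponential for $\lambda\ge0$, because the exponential has a negative third derivative. Integration gives

$$G_2(\tau)\le\frac{\rho+e^{-(1+\rho)R\tau}}{1+\rho}.$$

The right side increases with $\rho$, so it remains to compute the moments.

**Evaluation of $L\phi$.** Scale phase space so that each equilibrium distribution is a standard Gaussian. Let $\hat\psi(\mathbf w)$ be the mean of $\psi$ in a Gaussian displaced by $\mathbf w$. This is the Bargmann transform [14], which maps Hermite polynomials to monomials and commutes with $P$. It preserves norms if the monomials are taken orthogonal with $\|\mathbf w^{\boldsymbol\alpha}\|^2=\boldsymbol\alpha!$.

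Let $K_i$ and $U_i$ be the kinetic and potential energies of the displacement, in units of $T$. Write $\epsilon_i=K_i+U_i$, $K=\sum K_i$ and $U=\sum U_i$. With $(c)_j$ the rising factorial,

$$\|\epsilon_i^j\|^2=(j!)^2,\qquad\|K^j\|^2=\|U^j\|^2=j!\,(\tfrac32)_j,\qquad\|(K_x-K_y)K^j\|^2=j!\,(\tfrac72)_j. \tag{C1}$$

In particular, $\|e^{-\eta U}\|^2=(1-\eta^2)^{-3/2}$.

Each component of $\widehat{L\phi}$ is the loss rate of $\phi$ per atom of the displaced species. A displacement multiplies the overlap by $e^{-\eta U}$ for Li and by $e^{-(1-\eta)U}$ for Er. The velocities $\mathbf V$ and $\mathbf g$ remain independent.

If $\mathbf g$ has mean $\mathbf g_0$ and variance $s$ per axis, a homogeneous harmonic polynomial $Q$ of degree $l$ satisfies

$$\langle g\,Q(\mathbf g)\rangle=Q(\mathbf g_0)\sqrt{2s}\,\frac{\Gamma(l+2)}{\Gamma(l+\frac32)}\,F_{l+3/2}\!\left(\frac{g_0^2}{2s}\right), \tag{C2}$$

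where $F_c(y)={}_1F_1(-\tfrac12;c;-y)$. This follows by Gaussian integration from $g=(4\pi)^{-1/2}\int_0^\infty(1-e^{-tg^2})t^{-3/2}dt$.

The mean of $\mathbf V$ is $p\mathbf g_0$ for displaced Li and $-q\mathbf g_0$ for displaced Er. Equations (A1) and (C2) then give

$$\begin{aligned}
\widehat{L\phi}_{\rm Li}&=2(K_x-K_y)\,e^{-\eta U}\left[F_{5/2}(qK)+(R-1)F_{7/2}(qK)\right],\\
\widehat{L\phi}_{\rm Er}&=2\nu(K_x-K_y)\,e^{-(1-\eta)U}\left[\tfrac35F_{7/2}(pK)-F_{5/2}(pK)\right].
\end{aligned} \tag{C3}$$

The first square bracket equals $R\sum_kc_kK^k$, with

$$c_k=\frac{(-q)^k(-\frac12)_k}{k!\,(\frac72)_k}\left(1+\frac{2k}{5R}\right),\qquad c_1=0.14067,\quad c_2=-0.00769.$$

**Low orders.** Phase averaging sends $K_i^jU_i^k$ to $\epsilon_i^{j+k}(\tfrac12)_j(\tfrac12)_k/(j+k)!$. Terms of different degree are orthogonal. The Li term of degree one in the energies is $R(\epsilon_x-\epsilon_y)=R\hat\phi$, so the first moment is $R$.

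Divided by $R$, the term of degree two is

$$\tfrac14(3c_1-\eta)(\epsilon_x^2-\epsilon_y^2)+\tfrac12(c_1-\eta)(\epsilon_x-\epsilon_y)\epsilon_z .$$

It contributes $[(3c_1-\eta)^2+(c_1-\eta)^2]/4<0.0162$ to $\rho$.

Set $A=c_2$, $B=-c_1\eta$ and $C=\eta^2/2$. Divided by $R$, the term of degree three is

$$\begin{aligned}
&\tfrac18(5A+B+C)(\epsilon_x^3-\epsilon_y^3)+\tfrac18(3A+3B-C)\,\epsilon_x\epsilon_y(\epsilon_x-\epsilon_y)\\
&+\tfrac14(3A+2B+C)(\epsilon_x^2-\epsilon_y^2)\epsilon_z+\tfrac18(3A+B+3C)(\epsilon_x-\epsilon_y)\epsilon_z^2 .
\end{aligned}$$

The four polynomials are orthogonal, with squared norms 72, 8, 8 and 8. Their contribution to $\rho$ is less than $0.0069$.

**Remainder.** Every homogeneous part of Eq. (C3) is odd under exchange of the $x$ and $y$ velocities. Advancing all phases by a quarter period exchanges $K_i$ with $U_i$, and makes that part even. The original and its image are thus orthogonal, with equal norms and equal projections. Consequently $P$ retains at most half of the squared norm.

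Define

$$w_j=\frac{\eta^{2j}(\frac32)_j}{j!},\qquad\kappa_k=\frac{[(-\frac12)_k]^2}{k!\,(\frac72)_k}.$$

Gauss's hypergeometric sum gives $\sum\kappa_k=175\pi/512$. Since $q(1+2/(5R))<1$, we have $c_k^2\,k!\,(\tfrac72)_k\le\kappa_k$. The remaining Li terms therefore contribute at most

$$\frac{175\pi}{512}(1-\eta^2)^{-3/2}-\sum_{j+k\le2}w_j\kappa_k=1.38105-1.36636<0.0148.$$

Using $p^k(1+k)\le1$, the entire Er component contributes at most

$$\frac{4\nu}{25R^2}\,\frac{175\pi}{512}\left[1-(1-\eta)^2\right]^{-3/2}<0.0010.$$

The four contributions sum to less than $0.04$. This proves Theorem 2. ∎

## Appendix D: Bounds for a finite fit window

**Coefficients.** For $d\ge0$, the function $\sqrt{1+du^2}$ is convex in $u$ and concave in $u^2$. Hence

$$\sqrt{1+d\langle u\rangle^2}\le\left\langle\sqrt{1+du^2}\right\rangle\le\sqrt{1+d\langle u^2\rangle}.$$

The weights defining $\alpha_x$ and $\beta$ have $\langle u\rangle=3/4$ and $5/8$, and $\langle u^2\rangle=3/5$ and $3/7$. The weight defining $\alpha_\perp$ has $\langle u^2\rangle=1/5$. Therefore

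$$\alpha_\perp\le1\le\alpha_x\le\sqrt{9/5},\qquad1\le\beta\le\sqrt{9/7}. \tag{D1}$$

Since $\int_0^1W^2=1$, sums over the three axes obey

$$\sum_i\alpha_i=3\int_0^1W\le3,\qquad\sum_i\alpha_is_i=3\bar s\int_0^1W^3\ge3\bar s.$$

Writing $\Delta_i=ms_i-\Theta/q$, we obtain

$$\alpha_x\Delta_x+2\alpha_\perp\Delta_\perp\ge S,\qquad S\equiv\Delta_x+2\Delta_\perp. \tag{D2}$$

**Comparison with weak heating.** The set $D=0$ is invariant under Eq. (2), so $D$ stays positive. At $\Delta_\perp=0$ we have $d\Delta_\perp/d\tau=(b\beta/2-\nu\alpha_x/3)D>0$. Thus $\Delta_\perp\ge0$ at all times. Equations (2), (D1) and (D2) now imply

$$dS/d\tau\le-(1+\nu)S,\qquad dD/d\tau\le-RD. \tag{D3}$$

We have $\Delta_x=(S+2D)/3$, and energy conservation gives

$$T_x(0)-T_x=\frac{S(0)-S}{3(1+\nu)}+\frac23\left[D(0)-D\right].$$

Integrating Eq. (D3) shows that $f\ge X(\tau)+Y(\tau)$, so $\tau\le\tau_f$. It also gives

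$$\frac1{\Delta_x(0)}\int_0^\tau\Delta_x\,d\tau'\le X(\tau)+\frac{Y(\tau)}R\le X(\tau_f)+\frac{Y(\tau_f)}R.$$

Substitution in Eq. (7) proves the upper bound. Both inequalities in Eq. (D3) become equalities for weak heating.

For the lower bound, $0\le D\le\Delta_x$ and Eq. (D1) give $-dT_x/d\tau\le(\sqrt{9/5}+b\sqrt{9/7})\Delta_x$. Integrating and using Eq. (7) proves the claim.

Finally, the upper bound equals $(1+\nu)[R^{-1}+(1-R^{-1})X/(X+Y)]$. The ratio $X/Y$ increases with $r$, and with $\tau$ because $1+\nu<R$. The time $\tau_f$ increases with $f$, and with $r$ because $\partial_r(X+Y)<0$. This proves Theorem 3. ∎

**Removing the Gaussian ansatz.** In the setting of Theorem 2, let $G_0(\tau)$ be the normalized excess of total Li energy. It is the autocorrelation of $\phi_0=\sum_iE_i/T-3$, which has squared norm 3. As in Eq. (C3), the Li and Er components of $\widehat{L\phi_0}$ are

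$$2KF_{5/2}(qK)\,e^{-\eta U},\qquad-2\nu KF_{5/2}(pK)\,e^{-(1-\eta)U}.$$

The first spectral moment is 1. Equation (C1) and Gauss's sum give $\|KF_{5/2}(K)\|^2=297\pi/512$. The second moment is therefore at most

$$\frac43\cdot\frac{297\pi}{512}\left\{(1-\eta^2)^{-3/2}+\nu\left[1-(1-\eta)^2\right]^{-3/2}\right\}<6.2.$$

It follows that $G_0\le1-\tau+3.1\tau^2$.

Define $3\Theta$ as the mean energy per Er atom. For $r=3/14$,

$$f=\tfrac{10}{21}(1-G_0)+\tfrac{11}{21}(1-G_2),\qquad\frac{\Delta_x}{\Delta_x(0)}=\tfrac{10}{21}\left[1-(1+\nu)(1-G_0)\right]+\tfrac{11}{21}G_2.$$

Both $G_0$ and $G_2$ decrease, and their upper bounds give $f>0.501$ at $\tau=0.16$. A window with $f=1/2$ thus ends earlier. Integrating the same bounds up to $0.16$ gives $\int\Delta_x\,d\tau<0.1022\,\Delta_x(0)$. Equation (7) then yields $\sigma/\sigma_{\rm rep}<0.332$, so $|a|<58\,a_0$.
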